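\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\sh}{\mathsf{s}}

\title{Limiting Distribution of the Leading Particle in One-Dimensional Reversible Lattice Gases.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider exclusion processes on $\mathbb{Z}$, started from a step, whose jumps are bounded and whose rates are local and reversible for a finite-range Gibbs interaction. We prove that the leading particles, centred and scaled as for independent random walks, converge to a Poisson process of intensity $A\e^{-y}\dd y$. In particular, the first particle has a Gumbel limit. The constant $A$ is read off from the tail of the self-similar solution of the nonlinear hydrodynamic equation. For this class of systems the result answers the universality question of Conroy, Gonz\'alez Casanova and Sethuraman \cite{CGS}. It holds at every temperature and requires neither duality, monotonicity nor the gradient condition.
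\end{abstract}

\section{Introduction and Main Results.}

\subsection{Model}
The subject of this article is the reversible lattice gas on $\mathbb{Z}$, also known as Kawasaki dynamics or exclusion with speed change. A configuration $\eta \in \{0,1\}^{\mathbb{Z}}$ has the formal energy
\[
H(\eta) = \sum_{B} \beta_B \prod_{x \in B} \eta(x) .
\]
The sum runs over finite sets with at least two points. The real coefficients $\beta_B$ are translation invariant and vanish if $\operatorname{diam} B > R$.

Fix a set of jump lengths $\mathcal{D} \subset \{1, \dots, R\}$ containing $1$. A bond is a pair $b = \{x, x+d\}$ with $d \in \mathcal{D}$, and we write $x_b = x$, $d_b = d$. Let $\eta^b$ be $\eta$ with the values at the two ends of $b$ exchanged, and let $\nabla_b f(\eta) = f(\eta^b) - f(\eta)$. The process $(\eta_s)_{s \geq 0}$ has law $P$, expectation $E$ and generator
\[
\cL f = \sum_b c_b \nabla_b f .
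\]
We assume the following about the rates.
\begin{itemize}
\item They are local functions and are covariant under translations.
\item $c_b(\eta) > 0$ if $\eta^b \neq \eta$, and $c_b(\eta) = 0$ otherwise.
\item Detailed balance holds: $c_b(\eta^b) = c_b(\eta) \e^{\nabla_b H(\eta)}$.
\end{itemize}
A lone particle then performs a symmetric random walk $(\xi_s)_{s \geq 0}$, whose generator we write as
\[
\cA g(x) = \sum_{d \in \mathcal{D}} p(d) \big( g(x+d) + g(x-d) - 2g(x) \big) .
\]
We choose the unit of time so that $2\sum_d d^2 p(d) = 1$. The initial configuration is deterministic and satisfies
\[
\eta_0(x) = 0 \ \text{ for } x > 0, \qquad \lim_{k \to \infty} \frac{1}{k} \sum_{-k < x \leq 0} \eta_0(x) = \rho_- \in (0,1] .
\]

\subsection{Main Result}
To describe the limit we need the transport coefficient of the gas. Let $\nu_\rho$ be the Gibbs measure for $H$ whose chemical potential is adjusted to give density $\rho$. Let $\chi(\rho) = \sum_x \mathrm{Cov}_{\nu_\rho}(\eta(0), \eta(x))$, and let $\theta_x$ denote translation by $x$. Let $\cU$ be the space of formal sums
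\begin{equation}
\label{potentials}
\zeta = a \sum_x x \eta(x) + \sum_x \theta_x g , \qquad a \in \mathbb{R}, \ g \text{ local},
\end{equation}
for which $\nabla_b \zeta$ is a well-defined local function. The Green--Kubo diffusion coefficient (see \cite{Spohn}) is
\[
D(\rho) = \frac{1}{\chi(\rho)} \inf_{\zeta \in \cU : \, a = 1} \cE_\rho(\zeta, \zeta), \qquad
\cE_\rho(\zeta, \zeta') = \frac12 \sum_{b : \, x_b = 0} \nu_\rho \big( c_b \nabla_b \zeta \, \nabla_b \zeta' \big) .
\]
Put $\Phi(\rho) = \int_0^\rho D$. We shall see in Section 3 that the equation
\begin{equation}
\label{pde}
\partial_\tau \rho = \partial_u^2 \Phi(\rho), \qquad \rho(0,u) = \rho_- \mathbf{1}_{\{u \leq 0\}}
\end{equation}
has a unique solution, that it has the form $\rho(\tau, u) = \varrho(u/\sqrt{\tau})$, and that
\begin{equation}
\label{amplitude}
A := \lim_{v \to \infty} \sqrt{2\pi}\, v\, \e^{v^2/2} \varrho(v) \quad \text{exists in } (0, \infty) .
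\end{equation}
Finally, let $X_1(t) > X_2(t) > \cdots$ be the occupied sites at time $t$, and set
\[
a_t = \log \frac{t}{\sqrt{2\pi} \log t}, \qquad b_t = \sqrt{\frac{t}{\log t}} .
\]

\begin{Theorem}
\label{main}
As $t \to \infty$, the point process $\sum_i \delta_{X_i(t)/b_t - a_t}$ converges in distribution, in the vague topology, to a Poisson process on $\mathbb{R}$ of intensity $A \e^{-y} \dd y$. Moreover, for every $y \in \mathbb{R}$,
\begin{equation}
\label{main_eq}
\lim_{t \to \infty} P \Big( \frac{X_1(t)}{b_t} - a_t \leq y \Big) = \exp \big\{ - A \e^{-y} \big\} .
\end{equation}
\end{Theorem}

The interaction thus survives only as a shift by $\log A$. Testing \eqref{pde} against $\e^{u - \tau/2}$ gives
\[
A = \rho_- + \int_0^\infty \int_{\mathbb{R}} \e^{u - \tau/2} \Big( \Phi(\rho(\tau,u)) - \frac{\rho(\tau,u)}{2} \Big) \dd u \dd \tau .
\]
For example, take $H = 0$ and nearest-neighbour rates $\frac12 + \frac{\gamma}{2}(\eta(x-1) + \eta(x+2))$ with $\gamma > -\frac12$. Then $D(\rho) = \frac12 + \gamma \rho$ (see \cite{Spohn}), so $A - \rho_-$ has the sign of $\gamma$.

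\subsection{Comparison with other particle systems}
Arratia \cite{Arratia} proved \eqref{main_eq}, with $A = 1$, for independent simple random walks started from a full step. For simple symmetric exclusion he obtained tightness and left the limit open. It was identified forty years later.

\begin{Theorem}[M. Conroy, S. Sethuraman, \cite{CS}]
\label{CS_theorem}
Consider the symmetric exclusion process on $\mathbb{Z}$ whose jump law is irreducible, has an exponential moment and has variance $\sigma^2$. Start it from a periodic product step of mean density $\rho_- > 0$. Then
\[
\lim_{t \to \infty} P \Big( \frac{X_1(t)}{\sigma b_t} - a_t \leq y \Big) = \exp \big\{ - \sigma \rho_- \e^{-y} \big\} .
\]
\end{Theorem}

Symmetric exclusion in higher dimensions was treated in \cite{CS2}. Convergence of the point process, also for symmetric exclusion with several particles per site, was proved in \cite{CGS}. That paper asks whether the Gumbel limit is universal among systems with symmetric interactions. Theorem \ref{main} gives a positive answer for the class of Section 1.1. We do not treat unbounded jumps or multiple occupancy.

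The proofs in \cite{CS, CS2, CGS} rest on the stirring construction, which makes the mean density solve the linear heat equation, and on correlation inequalities. Neither is available here. In addition, the current is in general not a discrete gradient, so the effect of the interaction is not small term by term. The hydrodynamic theory of Varadhan and Yau \cite{VY} deals with this in the bulk. However, it only counts particles up to an error $o(\sqrt{t})$, whereas we must count single particles.

In Section 2 we bound the entropy production of the marginals of the process on half-lines. This controls both the number of particles far from the bulk and the number of close pairs among them. It leads to a Gaussian upper bound with the exact exponent. Local entropy estimates in infinite volume go back to Fritz \cite{Fritz}, and playing entropy against a first moment goes back to Nash \cite{Nash}.

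In Section 3 we derive \eqref{pde} on the whole line from the structure theorem of \cite{VY}.

In Section 4 we show that, for $N \approx b_t$ and a large fixed $k$,
\begin{equation}
\label{idea}
P \Big( \frac{X_1(t)}{b_t} - a_t \leq y \Big) \approx E \exp \Big\{ - \e^{-y} \frac1N \sum_x \e^{x/N - k/2} \eta_{kN^2}(x) \Big\} .
\end{equation}
The precise statement is Proposition \ref{prop_main}. The sum in \eqref{idea} is a hydrodynamic quantity, so Section 3 evaluates it. Expressing the law of a maximum through an additive functional at an early time is a technique from branching Brownian motion. See Lalley and Sellke \cite{LS}, and Bocharov and Harris \cite{BH} for a version in which the error is controlled by counting pairs. There the subtrees are exactly independent, while here approximate independence has to be proved.

\section{Entropy and moment computations.}
Constants $c, C > 0$ depend only on the model, unless indicated otherwise, and may change from line to line. Fix an integer $r \geq 3R$ such that $c_b$ depends only on the sites in $[x_b - r, x_b + r]$. Define
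\[
\cN_s(y) = \sum_{x \geq y} \eta_s(x), \qquad \kappa_x(\eta) = \mathbf{1}\{ \eta \text{ has at least two particles in } [x-r, x+r] \} .
\]
The increases of $\cN_s(y)$ and of $X_1(s)/R$ up to time $s$ are dominated by Poisson variables of mean $Cs$. This justifies the interchanges of sums and expectations below. It also gives
\begin{equation}
\label{crude}
E \eta_s(x) \leq \e^{Cs - 2x}, \qquad E\big[ \cN_s(0)^2 \big] \leq C(1+s)^2 .
\end{equation}

\subsection{Entropy production on half-lines and applications}
Fix $T > 0$ and an event $\Gamma$ of positive probability determined by the process up to time $T$. Put
\[
Q = P( \, \cdot \mid \Gamma), \qquad K = - \log P(\Gamma) .
\]
Working under $Q$ will allow us to turn bounds on means into bounds on tails.

For $y \in \mathbb{Z}$ let $\Omega_y$ be the countable set of finite configurations on $[y, \infty)$. On this set $H$ is well defined and $|H|$ is at most $C$ times the number of particles. Let $q_s^y$ be the $Q$-law of the restriction of $\eta_s$ to $[y, \infty)$. Functions on $\Omega_y$ are applied to full configurations by restriction. For $x_b \geq y + r$ let
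\[
I_b^y(s) = \sum_{\{\eta, \eta^b\} \subset \Omega_y} \Big( \sqrt{c_b(\eta) q_s^y(\eta)} - \sqrt{c_b(\eta^b) q_s^y(\eta^b)} \Big)^2 ,
\]
where the sum is over unordered pairs. By convexity, $I_b^y$ is non-increasing in $y$. Put $I^y = \sum_{x_b \geq y+r} I_b^y$ and $\rho_x = E_Q \eta_T(x)$. We shall study the four non-increasing functions
\begin{align*}
\cI(y) &= \int_0^T I^y(s) \dd s , & n(y) &= \sup_{s \leq T} E_Q \cN_s(y) , \\
m(y) &= \sup_{s \leq T} E_Q \sum_{x \geq y} (x-y) \eta_s(x) , & S(y) &= n(y) + \sum_{x \geq y} \rho_x \log \frac{\e}{\rho_x} .
\end{align*}
We always estimate $S$ through the inequality
\begin{equation}
\label{legendre}
\rho \leq \rho \log (\e/\rho) \leq L \rho + \e^{-L}, \qquad \rho \in [0,1], \ L \geq 0 .
\end{equation}

Call a function $\alpha$ $b$-odd if $\alpha(\eta^b) = -\alpha(\eta)$. Suppose that such an $\alpha$ depends only on the sites in $[y, \infty)$, and that $x_b \geq y + r$. Grouping $\eta$ with $\eta^b$ and using the Cauchy--Schwarz inequality gives
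\begin{equation}
\label{parts}
\big| E_Q [ c_b \alpha (\eta_s) ] \big| \leq \Big( 2 I_b^y(s) \, E_Q [ c_b \alpha^2 (\eta_s) ] \Big)^{1/2} .
\end{equation}

For a family $\alpha = (\alpha_b(s, \eta))$, let $\Sigma(\alpha)$ be the sum of $\alpha_b(s, \eta_{s-})$ over the jumps $(s,b)$ of the process with $s \leq T$. Let $Y = \Sigma(\alpha) - \int_0^T \sum_b c_b (\e^{\alpha_b} - 1) \dd s$. Then $\e^Y$ is the terminal value of a supermartingale started at $1$. Hence $E_Q Y \leq \log E_Q \e^Y \leq K$, that is,
\begin{equation}
\label{jumps}
E_Q \Sigma(\alpha) \leq K + \int_0^T \sum_b E_Q \big[ c_b (\e^{\alpha_b} - 1) \big] \dd s .
\end{equation}
Suppose in addition that each $\alpha_b$ is $b$-odd, depends only on the sites in $[y, \infty)$, and vanishes if $x_b < y + r$. For $a, a', z \geq 0$ we have
\[
a(\e^z - 1) + a'(\e^{-z} - 1) \leq a z^2 \e^z + (a - a')^+ z \leq (\sqrt{a} - \sqrt{a'})^2 + 2 a z^2 \e^z .
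\]
Grouping $\eta$ with $\eta^b$ in \eqref{jumps} therefore gives
\begin{equation}
\label{jumps2}
E_Q \Sigma(\alpha) \leq K + \cI(y) + 2 \int_0^T \sum_b E_Q \big[ c_b (\alpha_b^+)^2 \e^{\alpha_b^+} \big] \dd s .
\end{equation}

\begin{Lemma}
\label{balance}
For $y \geq 0$ and $\lambda \in (0,1]$,
\begin{equation}
\label{moment}
m(y) \leq \lambda^{-1} \big( K + \cI(y - 2r) \big) + C \lambda T n(y - r) .
\end{equation}
There is a constant $C_0$ such that, for $y \in \mathbb{Z}$, $\epsilon \in (0,1]$, $L \geq 1$ and integers $W \geq C_0 L/\epsilon$,
\begin{equation}
\label{entropy}
\cI(y + W) \leq \epsilon \cI(y) + 2K + C S(y) + \frac{C T L^2}{\epsilon W^2} \big( n(y) + W \e^{-L} \big) .
\end{equation}
\end{Lemma}

\begin{proof}
For \eqref{moment}, apply \eqref{jumps2} with $\alpha_b = \lambda \nabla_b \sum_x (x-y)^+ \eta(x)$ up to a given time and $\alpha_b = 0$ afterwards. Only bonds with $x_b \geq y - r$ contribute, and their total rate is at most $C \cN_s(y-r)$.

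For \eqref{entropy}, let $z \geq y$ and $\delta > 0$. On $\Omega_z$ define $U_s = q_s^z \e^{H} + \delta$, and put
\[
\mathcal{S}(s) = - \sum_{\eta \in \Omega_z} \e^{-H(\eta)} \big( U_s(\eta) \log U_s(\eta) - \delta \log \delta \big), \qquad \alpha_b^z(s, \cdot) = \nabla_b \log U_s .
\]
Since $Q \leq \e^K P$, each $q_s^z(\eta)$ is Lipschitz in $s$. Its increments are the expected number of jumps into $\eta$ minus the expected number of jumps out of $\eta$. Also, $|\log U_s|$ grows at most linearly with the number of particles. The chain rule thus gives $\mathcal{S}(T) - \mathcal{S}(0) = - E_Q \Sigma(\alpha^z)$.

Subadditivity of $-x \log x$ and of Shannon entropy show that $\mathcal{S}(T) \leq C S(y)$. As $\eta_0$ is deterministic, $\lim_{\delta \to 0} \mathcal{S}(0) \geq - C n(y)$. Hence
\begin{equation}
\label{total}
\limsup_{\delta \to 0} \big( - E_Q \Sigma(\alpha^z) \big) \leq C S(y) .
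\end{equation}
Split $\alpha^z$ into its interior part $\alpha^{z, \mathrm{in}}$, on bonds with $x_b \geq z + r$, and its boundary part $\alpha^{z, \mathrm{bd}}$, on bonds with $z - r \leq x_b < z + r$. It vanishes on all other bonds.

\underline{Interior bonds.}
Apply \eqref{jumps} to $\frac12 \alpha^{z, \mathrm{in}}$. Write $U = U_s(\eta)$ and $U' = U_s(\eta^b)$. By detailed balance, the pair $\{\eta, \eta^b\}$ contributes $c_b(\eta) \e^{-H(\eta)}$ times
\[
(U - \delta) \big( \sqrt{U'/U} - 1 \big) + (U' - \delta) \big( \sqrt{U/U'} - 1 \big) \leq - \big( \sqrt{U} - \sqrt{U'} \big)^2 .
\]
By monotone convergence and \eqref{total}, as $\delta \to 0$,
\begin{equation}
\label{interior}
\cI(z) \leq K + C S(y) + \tfrac12 E_Q \Sigma(\alpha^{z, \mathrm{bd}}) + o(1) .
\end{equation}

\underline{Boundary bonds.}
Let $\iota_b = \log ( q_s^{x_b + r} / q_s^{x_b - r} ) \geq 0$. This is the information in $2r$ sites given the sites to their right, so $Q(\iota_b(\eta_s) > v) \leq 4^r \e^{-v}$. For a boundary bond,
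\[
q_s^z(\eta^b) \leq q_s^{x_b + r}(\eta) \qquad \text{and} \qquad q_s^z(\eta) \geq q_s^{x_b - r}(\eta) .
\]
Hence $\alpha_b^z \leq C + \iota_b$, uniformly in $\delta$.

Average \eqref{interior} over the integers $z \in (y + W/2, y + W]$, and let $\bar\alpha$ be the average of the families $\alpha^{z, \mathrm{bd}}$. It is supported on at most $CW$ bonds, all with $x_b \geq y + r$, and $\bar\alpha_b \leq C(1 + \iota_b)/W$. For $C_0$ large, \eqref{jumps2} applied to $\bar\alpha/\epsilon$ gives
\[
E_Q \Sigma(\bar\alpha) \leq \epsilon \big( K + \cI(y) \big) + \frac{C}{\epsilon W^2} \int_0^T \sum_b E_Q \Big[ c_b (1 + \iota_b)^2 \e^{(1 + \iota_b)/(2L)} \Big] \dd s ,
\]
where the sum is over these bonds. Splitting at $\iota_b = L$ bounds each expectation by $C L^2 ( E_Q c_b + \e^{-L} )$. Letting $\delta \to 0$ proves \eqref{entropy}.
\end{proof}

Iterating the two inequalities gives a first, rough, decay estimate.

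\begin{Proposition}
\label{rough}
Let $\ell$ be a sufficiently large integer, $T = \ell^2$ and $K \leq \sqrt{\ell}$. For integers $y = v \ell$,
\[
n(y) + \cI(y) \leq
\begin{cases}
C \ell (1 + |v|) & \text{if } v \leq 0 , \\
C \ell \, \e^{-c v^{1/3}} & \text{if } 0 \leq v \leq \log^3 \ell .
\end{cases}
\]
\end{Proposition}

\begin{proof}
\underline{Left of the origin.}
For $y \leq 0$ we have $n(y) \leq |y| + \ell + m(0)/\ell$. So \eqref{moment}, with $\lambda$ a small multiple of $1/\ell$, yields
\[
m(0)/\ell \leq C \big( \ell + \cI(-\ell) \big) .
\]
Let $\gamma \in (0,1)$. Using \eqref{legendre} with $L = \gamma x^+/\ell$ at site $x$ gives $S(y) \leq C(|y| + \ell/\gamma + \gamma m(0)/\ell)$. Now \eqref{entropy} with $W = \ell$, $L = 1$, $\epsilon = \frac14$ shows that, for $k \geq 1$,
\[
\cI(-k\ell) \leq \tfrac14 \cI(-(k+1)\ell) + C k \ell/\gamma + C \gamma \cI(-\ell) .
\]
The number $M = \sup_{k \geq 1} \cI(-k\ell)/(k\ell)$ is finite, because $\cI(y) \leq C T n(y)$. It satisfies $M \leq \frac12 M + C/\gamma + C \gamma M$. Taking $\gamma$ small gives $M \leq C$. This proves the first bound, and also $m(0) \leq C \ell^2$.

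\underline{Right of the origin.}
Let $Z(y) = \cI(y) + m(y)/\ell$, and choose a constant $C_1 \geq 1$ with $Z(0) \leq C_1 \ell/\e$. Suppose that
\[
Z(y) \leq z := C_1 \ell \e^{-k} \quad \text{for some } y \geq 0 \text{ and some integer } 1 \leq k \leq \tfrac14 \log \ell .
\]
Then $K \leq \ell^{-1/4} z$. For a large integer $B$ put $y' = y + (B^4 k^2 + 1)\ell$ and $L = Bk$, so that $n(y' - r) \leq z/(B^4 k^2)$. Use \eqref{moment} with $\lambda = 1/(\epsilon \ell)$, and \eqref{legendre} with $L + (x - y')/\ell$ at site $x$. This gives
\[
\frac{m(y')}{\ell} \leq 2 \epsilon z + \frac{Cz}{\epsilon B^4}, \qquad S(y') \leq 2 L n(y') + \frac{m(y')}{\ell} + 2 \ell \e^{-L} .
\]
By \eqref{entropy} with $W = \ell$,
\[
Z(y' + \ell) \leq C z \Big( \epsilon + \ell^{-1/4} + \frac{1}{\epsilon B^2} + \frac{B^2 k^2 \e^{-(B-1)k}}{\epsilon} \Big) .
\]
Choose $\epsilon$ small, then $B$ large, then $\ell$ large. The right side is then at most $z/\e$, uniformly in $k$. By induction, $Z(y) \leq C_1 \ell \e^{-k}$ for $y \geq C k^3 \ell$ and $k \leq \frac14 \log \ell$. Since $n(y + \ell) \leq m(y)/\ell$, the second bound follows.
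\end{proof}

\begin{Corollary}
\label{tail}
For large $\ell$, $s \leq \ell^2$ and integers $y = v\ell$ with $0 \leq v \leq \log^3 \ell$,
\[
P \big( \cN_s(y) > C \ell \, \e^{-c v^{1/3}} \big) \leq \e^{-\sqrt{\ell}} .
\]
\end{Corollary}

\begin{proof}
Otherwise, taking this event for $\Gamma$ would contradict Proposition \ref{rough}.
\end{proof}

\subsection{Close pairs and comparison with independent walks}
For the rest of this section $Q = P$. The next lemma plays the role of a second moment estimate.

\begin{Lemma}
\label{pairs}
For $y \in \mathbb{Z}$, $s \geq 0$ and $a \in (0,1]$,
\[
E \Big[ \e^{-a \cN_s(y)} \sum_{x \geq y + 2r} \kappa_x(\eta_s) \Big] \leq \frac{C}{a} \big( E \cN_s(y) \cdot I^y(s) \big)^{1/2} .
\]
\end{Lemma}

\begin{proof}
For $i \geq 1$ let $G_i$ be the set of $\eta \in \Omega_y$ with at least $i+1$ particles in $[y + r, \infty)$. Let $G_i' \subset G_i$ be the subset on which $X_i - X_{i+1} \leq 2r$. The left side is at most $C \sum_i \e^{-ai} q_s^y(G_i')$. So it is enough to bound $q_s^y(G_i')$ uniformly in $i$.

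Let $\sh_j$ move each of the $j$ rightmost particles one step to the right. Then $|H(\sh_j^k \eta) - H(\eta)| \leq C$ for all $j$ and $k$, because only the interactions across one gap change. Put $U = q_s^y \e^H$. Then $U(\sh_i^k \eta) \to 0$ as $k \to \infty$, so
\[
U(\eta) \leq \sum_{k \geq 0} \big| U(\sh_i^{k+1} \eta) - U(\sh_i^k \eta) \big| .
\]
An element of $G_i$ has at most $2r$ representations as $\sh_i^k \eta$ with $\eta \in G_i'$. Therefore
\[
q_s^y(G_i') \leq C \sum_{\eta \in G_i} \e^{-H(\eta)} \big| U(\sh_i \eta) - U(\eta) \big|
\leq C \sum_{\eta \in G_i} \sum_{j=1}^i \e^{-H(\sh_{j-1} \eta)} \big| U(\sh_j \eta) - U(\sh_{j-1} \eta) \big| .
\]
The transition from $\sh_{j-1} \eta$ to $\sh_j \eta$ is a jump across a nearest-neighbour bond with $x_b \geq y + r$, and it determines $j$ and $\eta$. The rates of such jumps are bounded below. By detailed balance and the Cauchy--Schwarz inequality,
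\[
q_s^y(G_i') \leq C \sum_{x_b \geq y + r} \ \sum_{\eta \in \Omega_y} \big| c_b(\eta) q_s^y(\eta) - c_b(\eta^b) q_s^y(\eta^b) \big| \leq C \big( E \cN_s(y) \cdot I^y(s) \big)^{1/2} . \qedhere
\]
\end{proof}

We compare $\cL$ with independent walks through an auxiliary dynamics of gradient type. That such dynamics exist in one dimension is known for nearest-neighbour jumps \cite{KLS, Nagahata}. We use the following explicit version.

If the $d$ sites $x, \dots, x + d - 1$ are empty, let $\eta'$ be obtained from $\eta$ by deleting them and closing the gap, and put $e_x^d(\eta) = \e^{H(\eta) - H(\eta')}$. Otherwise put $e_x^d(\eta) = 0$. This defines a local function. For $b = \{x, x+d\}$ let
\[
c_b^\circ = p(d) \big( \eta(x) e_{x+1}^d + \eta(x+d) e_x^d \big), \qquad \cL^\circ = \sum_b c_b^\circ \nabla_b .
\]
Deleting $d$ holes from the patterns $10 \cdots 0$ and $0 \cdots 01$ gives the same configuration. Hence the rates $c_b^\circ$ satisfy detailed balance. Moreover $c_b^\circ \leq C c_b$, and $c_b^\circ = c_b$ unless $\kappa_{x_b} = 1$. Since $e_x^d = e_{x+1}^d$ when $[x, x+d]$ is empty,
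\begin{equation}
\label{gradient}
c_b^\circ \big( \eta(x) - \eta(x+d) \big) = p(d) \big( e_{x+1}^d - e_x^d \big) .
\end{equation}

Write $\langle g, \eta \rangle = \sum_x g(x) \eta(x)$. Let $[g]_1(x)$ and $[g]_2(x)$ be the largest absolute first and second differences of $g$ on $[x - r, x + r]$.

\begin{Lemma}
\label{compare}
Let $g$ and $h$ vanish near $-\infty$, with $0 \leq h \leq 1 - \delta$, and put $F(\eta) = \prod_x (1 - h(x))^{\eta(x)}$. If $\eta$ has a rightmost particle, then
\begin{align}
\Big| \cL^\circ \langle g, \eta \rangle - \langle \cA g, \eta \rangle \Big| &\leq C \sum_x \kappa_x [g]_2(x) , \label{linear} \\
\Big| \cL^\circ F + F \Big\langle \frac{\cA h}{1 - h}, \eta \Big\rangle \Big| &\leq C_\delta F \sum_x \kappa_x \big( [h]_2(x) + [h]_1(x)^2 \big) . \label{product}
\end{align}
If $\nabla_b G$ depends only on the sites in $[y, \infty)$ and $x_b \geq y + r$, then
\begin{equation}
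\label{nongradient}
\big| E [ (c_b - c_b^\circ) \nabla_b G (\eta_s) ] \big| \leq C \Big( I_b^y(s) \, E [ \kappa_{x_b} (\nabla_b G)^2 (\eta_s) ] \Big)^{1/2} .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{gradient} and summation by parts,
\[
\cL^\circ \langle g, \eta \rangle = \sum_{x, d} p(d) (1 - e_x^d) \big( g(x+d) - g(x+d-1) - g(x) + g(x-1) \big) .
\]
Unless $\kappa_x = 1$ we have $1 - e_x^d = \eta(x) + \dots + \eta(x+d-1)$. With this substitution the sum telescopes to $\langle \cA g, \eta \rangle$, which proves \eqref{linear}.

Let $f = -\log(1-h)$ and $\phi(z) = \e^{-z} - 1 + z$. Then
\begin{align*}
F^{-1} \cL^\circ F &= - \cL^\circ \langle f, \eta \rangle + \sum_b c_b^\circ \, \phi( \nabla_b \langle f, \eta \rangle ) , \\
- \Big\langle \frac{\cA h}{1-h}, \eta \Big\rangle &= - \langle \cA f, \eta \rangle + \sum_{b = \{x, x'\}} p(d_b) \Big( \eta(x) \phi(f(x') - f(x)) + \eta(x') \phi(f(x) - f(x')) \Big) .
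\end{align*}
The two terms indexed by $b$ agree unless $\kappa_{x_b} = 1$, and both are at most $C_\delta [h]_1(x_b)^2$. Together with \eqref{linear} this gives \eqref{product}.

Finally, \eqref{nongradient} is \eqref{parts} for the $b$-odd function $(1 - c_b^\circ/c_b) \nabla_b G$.
\end{proof}

\subsection{A sharp first moment bound}
Let $N$ be a large integer and $J = \lceil \log^2 N \rceil$. For integers $1 \leq k, j \leq J$, let $n_{k,j}$ and $\cI_{k,j}$ be the values of $n(jN)$ and $\cI(jN)$ when $T = kN^2$. Put
\[
\Pi_{k,j} = \frac{1}{N^2} \int_0^{kN^2} E \sum_{x \geq jN} \kappa_x(\eta_s) \dd s , \qquad w_{k,j} = N \e^{k/2 - j} .
\]
The cell $(k,j)$ is the set of $(s,x)$ with $(k-1)N^2 \leq s \leq kN^2$ and $jN \leq x < (j+1)N$. Fix a smooth non-decreasing function $\Theta$ equal to $0$ on $(-\infty, 0]$ and to $1$ on $[1, \infty)$. The walk $\xi$ starts at $0$.

\begin{Proposition}
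\label{sharp}
For $N$ large and $1 \leq k, j \leq J$,
\[
n_{k,j} \leq C w_{k,j}, \qquad \cI_{k,j} \leq C j^3 w_{k,j} .
\]
If also $j \geq 2$ and $k \leq 8j$, then $\Pi_{k,j} \leq C w_{k,j} \e^{-c j^{1/6}}$.
\end{Proposition}

\begin{proof}
Let $M = 1 \vee \max n_{k,j}/w_{k,j}$ and $M' = \max \cI_{k,j}/(j^3 w_{k,j})$. We bound $\cI_{k,j}$ and $\Pi_{k,j}$ in terms of $M$, and then show that $M \leq C$. Proposition \ref{rough} with $\ell = \lceil \sqrt{k} \rceil N$ gives
\begin{equation}
\label{start}
n_{k,j} + \cI_{k,j} \leq C \sqrt{k} N \leq C \e^{j - k/4} w_{k,j} .
\end{equation}

\underline{Entropy production.}
Let $j > k/4 + 1$ and $T = kN^2$. To bound $S((j-1)N)$, use \eqref{legendre} with $L = 2i$ on $[iN, (i+1)N)$ for $j - 1 \leq i < J$, and with $L = 2J$ on $[JN, N^3]$. Beyond $N^3$ use \eqref{crude}. This gives $S((j-1)N) \leq C j M w_{k,j}$.

Apply \eqref{entropy} with $y = (j-1)N$, $W = N$, $L = j$ and $\epsilon = 1/(2\e)$. Since $k \leq 4j$, we get $\cI_{k,j} \leq (\frac12 M' + CM) j^3 w_{k,j}$. The remaining $j$ are covered by \eqref{start}. Hence $M' \leq CM$.

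\underline{Close pairs.}
Let $j \geq 2$ and $k \leq 8j$, so that $(j-1)/\lceil \sqrt{k} \rceil \geq c \sqrt{j}$. By Corollary \ref{tail}, for each $s \leq kN^2$,
\[
\cN_s((j-1)N) \leq a^{-1} := C N \e^{-c j^{1/6}}
\]
outside an event of probability at most $\e^{-\sqrt{N}}$. Here $a \leq 1$ for $N$ large. Use Lemma \ref{pairs} when this inequality holds and \eqref{crude} when it fails. After decreasing $c$ to absorb powers of $j$, we obtain
\begin{equation}
\label{pi}
\Pi_{k,j} \leq \frac{C}{aN} \big( k \, n_{k,j-1} \cI_{k,j-1} \big)^{1/2} + N^3 \e^{-\sqrt{N}/2} \leq C M w_{k,j} \e^{-c j^{1/6}} .
\end{equation}

\underline{Number of particles.}
Fix an integer $j_0 \geq 4$; the constants below do not depend on it. If $j_* \leq k_*/4 + j_0 + 1$, then $n_{k_*,j_*} \leq C \e^{j_0} w_{k_*,j_*}$ by \eqref{start}. Otherwise write $w_* = w_{k_*,j_*}$, fix $s_* \leq k_* N^2$, and for $s \leq s_*$ put
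\[
\gamma_s(x) = E \, \gamma \Big( \frac{x + \xi_{s_* - s}}{N} - j_* \Big), \qquad
g_s(x) = \Theta \Big( \frac{x}{N} - \frac{s}{4N^2} - j_0 \Big) \gamma_s(x) ,
\]
where $\gamma(u) = \e^u/(1 + \e^u)$. Then $\langle g_0, \eta_0 \rangle = 0$ and $\cN_{s_*}(j_* N) \leq 2 \langle g_{s_*}, \eta_{s_*} \rangle$.

For this step, extend the cells with $j = J$ to contain all $x \geq JN$. We have $E \e^{\xi_s/N} = \exp \{ s/(2N^2) + O(s/N^4) \}$ and $|\gamma'|, |\gamma''| \leq \gamma \leq \e^u \wedge 1$. So on the cell $(k,j)$,
\[
\gamma_s + N [g_s]_1 + N^2 [g_s]_2 \leq C w_*/w_{k,j} .
\]
Apply Dynkin's formula to $\langle g_s, \eta_s \rangle$, writing $\cL = \cL^\circ + (\cL - \cL^\circ)$.

Since $(\partial_s + \cA) \gamma_s = 0$, the function $(\partial_s + \cA) g_s$ is supported on cells with $|j - k/4 - j_0| \leq 2$. There its modulus is at most $C N^{-2} w_*/w_{k,j}$. As $\eta \leq 1$, it contributes at most $C w_* \sum_k \e^{j_0 - k/4}$.

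The other terms involve only cells with $j \geq k/4 + j_0 - 2$. By \eqref{linear}, by \eqref{nongradient} with $y = (j-1)N$, and by \eqref{pi}, such a cell contributes at most
\[
C \frac{w_*}{w_{k,j}} \Big( \Pi_{k,j} + \big( \cI_{k,j-1} \Pi_{k,j} \big)^{1/2} \Big) \leq C M w_* \e^{-c j^{1/6}} .
\]
Each $j$ occurs with at most $4j$ values of $k$. Thus
\[
M \leq C \e^{j_0} + C M \sum_{j \geq j_0 - 2} j \e^{-c j^{1/6}} .
\]
Since $M$ is finite, choosing $j_0$ large gives $M \leq C$.
\end{proof}

\section{Hydrodynamic limit on the line.}

\subsection{The diffusion coefficient and the limiting equation}
We recall some standard consequences of the transfer matrix representation. Each $\nu_\rho$ is mixing. The pressure $\Lambda(\lambda)$ is analytic and strictly convex in the chemical potential $\lambda$, with $\rho = \Lambda'$ and $\chi = \Lambda''$. Both $\chi(\rho)$ and $\nu_\rho(\eta(0) \neq \eta(d))$ are comparable to $\rho(1-\rho)$. As $\rho \to 0$ we have $\chi(\rho) = \rho + O(\rho^2)$ and $\nu_\rho(\kappa_0) = O(\rho^2)$. We let $\nu_0$ and $\nu_1$ be the point masses on the two constant configurations.

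Deleting a hole shortens the system by one site. Therefore $\nu_\rho(e_0^1) = \e^{-\Lambda}$ and $\nu_\rho(\eta(0) e_1^1) = \nu_\rho(\eta(1) e_0^1) = \rho \e^{-\Lambda}$. In particular, $\e^{-\Lambda}$ is comparable to $1 - \rho$. Set
\[
\psi_x = 1 - e_x^1, \qquad \Psi(\rho) = \nu_\rho(\psi_0) = 1 - \e^{-\Lambda} .
\]
Then $\Psi' = \rho \e^{-\Lambda}/\chi$ lies between two positive constants.

Let $\cG$ be the linear span of the functions $c_b \alpha$ with $\alpha$ local and $b$-odd. Its elements have mean zero under every canonical Gibbs measure on a large enough interval. With $\zeta_0 = \sum_x x \eta(x)$, it contains $\cL g$ for local $g$, and also
\[
\sj = \sum_{x_b = 0} c_b \nabla_b \zeta_0 , \qquad \sj^\circ = \sum_{x_b = 0} c_b^\circ \nabla_b \zeta_0 , \qquad \sj^* = \psi_0 - \psi_1 .
\]
For $f \in \cG$ and $\zeta \in \cU$ we compute $\nu_\rho(f \zeta)$ term by term. Only finitely many terms are non-zero, and $\nu_\rho(c_b \alpha \zeta) = -\frac12 \nu_\rho(c_b \alpha \nabla_b \zeta)$. By \eqref{gradient}, telescoping and mixing, both $\sj^\circ$ and $\sj^*$ pair to zero with $\sum_x \theta_x g$. So, for $\zeta$ with coefficient $a$ in \eqref{potentials},
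\begin{equation}
\label{pairing}
\nu_\rho \big( (\sj + \cL g) \zeta \big) = - \cE_\rho \Big( \zeta_0 + \sum_x \theta_x g, \zeta \Big), \qquad \nu_\rho(\sj^* \zeta) = - a \chi(\rho) \Psi'(\rho) .
\end{equation}
Define $\| f \|_\rho = \sup \{ \nu_\rho(f \zeta) : \zeta \in \cU, \ \cE_\rho(\zeta, \zeta) \leq 1 \}$.

\begin{Lemma}
\label{D}
For $\rho \in (0,1)$ we have $c \leq D(\rho) \leq C$ and $|D(\rho) - \frac12| \leq C \rho$. Furthermore,
\begin{equation}
\label{fd}
\inf_{g \ \mathrm{local}} \Big\| \sj + \cL g - \frac{D(\rho)}{\Psi'(\rho)} \sj^* \Big\|_\rho = 0 .
\end{equation}
\end{Lemma}

\begin{proof}
For rates $(v_b)$ write $\sigma[v] = \frac12 \sum_{x_b = 0} d_b^2 \nu_\rho(v_b)$. If $a = 1$, then $\nu_\rho(\sj^\circ \zeta) = -\sigma[c^\circ]$. The Cauchy--Schwarz inequality and the choice $\zeta = \zeta_0$ give
\[
\frac{\sigma[c^\circ]^2}{\sigma[(c^\circ)^2/c]} \leq \chi D \leq \sigma[c] .
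\]
Each of these three values of $\sigma[\cdot]$ is comparable to $\rho(1-\rho)$ and equals $\rho/2 + O(\rho^2)$. This proves the bounds on $D$.

A minimising sequence $\zeta_g = \zeta_0 + \sum_x \theta_x g$ converges, in the completion of $\cU$ for $\cE_\rho$, to some $\zeta_*$. By orthogonality, $\cE_\rho(\zeta_*, \zeta) = a \chi D$ for every $\zeta \in \cU$. By \eqref{pairing}, the function in \eqref{fd} pairs with $\zeta$ to give $\cE_\rho(\zeta_* - \zeta_g, \zeta)$. Its norm therefore tends to $0$.
\end{proof}

We use one deep published result. Let $\cL_\ell$ be the part of $\cL$ made of the nearest-neighbour bonds in $[-\ell, \ell]$, and let $\cE_\rho^1$ be the nearest-neighbour part of $\cE_\rho$. For $f \in \cG$ and large $\ell$, define the local functions
\[
f_\ell = \sum_{|x| \leq \ell - \sqrt{\ell}} \theta_x f, \qquad V_\ell f = \frac{1}{2\ell} f_\ell \, (-\cL_\ell)^{-1} f_\ell .
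\]

\begin{Theorem}[S. R. S. Varadhan, H.-T. Yau, \cite{VY}]
\label{VY_theorem}
For $\rho \in (0,1)$ and $f \in \cG$,
\[
\lim_{\ell \to \infty} \nu_\rho(V_\ell f) = \sup_{\zeta \in \cU} \big\{ 2 \nu_\rho(f \zeta) - \cE_\rho^1(\zeta, \zeta) \big\} .
\]
\end{Theorem}

This is the variational form of their structure theorem, which says that the current and the range of the generator span a dense subspace for the limiting variance. See also \cite[Section 4]{BFG} and \cite[Chapter 7]{KL}. The mixing hypothesis of the theorem always holds in one dimension. An exchange across any bond is a product of boundedly many nearest-neighbour exchanges, so $\cE_\rho \leq C \cE_\rho^1$. Consequently
\begin{equation}
\label{VY_bound}
\lim_{\ell \to \infty} \nu_\rho(V_\ell f) \leq C \| f \|_\rho^2 .
\end{equation}

By a solution of \eqref{pde} we mean a $[0,1]$-valued distributional solution that is weakly continuous in $\tau \geq 0$. Existence will follow from Proposition \ref{hydro}, whose proof uses only the uniqueness part of the next lemma.

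\begin{Lemma}
\label{profile}
Equation \eqref{pde} has at most one solution on any time interval $[0, \tau_0]$. A global solution has the form $\varrho(u/\sqrt{\tau})$ and satisfies \eqref{amplitude}.
\end{Lemma}

\begin{proof}
Uniqueness follows from Oleinik's classical argument. Given two solutions, let $Z = \int_0^\tau (\Phi(\rho) - \Phi(\rho'))$. Then $\partial_u^2 Z = \rho - \rho'$, so $\partial_u Z$ is bounded and $\partial_\tau Z \, \partial_u^2 Z \geq c (\partial_\tau Z)^2$. Integrating by parts, after mollifying in $u$, we get
\[
\frac12 \int (\partial_u Z)^2 \e^{-|u|} \dd u
\leq \int_0^\tau \!\! \int \big( - \partial_\tau Z \, \partial_u^2 Z + |\partial_\tau Z \, \partial_u Z| \big) \e^{-|u|}
\leq C \int_0^\tau \!\! \int (\partial_u Z)^2 \e^{-|u|} .
\]
Gronwall's inequality gives $\partial_u Z = 0$, hence $\rho = \rho'$.

Uniqueness and scaling give $\rho(\tau,u) = \varrho(u/\sqrt{\tau})$, with $\Phi(\varrho)'' = -\frac{v}{2} \varrho'$. One integration shows that $\Phi(\varrho)$, and hence $\varrho$, is locally Lipschitz. Set $D = \frac12$ at the densities $0$ and $1$. Solving the linear equation for the flux $g = -D(\varrho) \varrho'$ gives
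\[
g(v) = g(0) \exp \Big\{ - \int_0^v \frac{y \dd y}{2 D(\varrho(y))} \Big\} .
\]
So $\varrho$ is monotone. The initial condition forces $\varrho(-\infty) = \rho_-$ and $\varrho(\infty) = 0$, whence $g(0) > 0$. As $c \leq D \leq C$, we have $\varrho(v) \leq C \e^{-c v^2}$ for $v \geq 0$. As $1/(2D(\varrho)) = 1 + O(\varrho)$, the function $g(v) \e^{v^2/2}$ has a positive finite limit. Now \eqref{amplitude} follows from $\varrho(v) = \int_v^\infty g/D(\varrho)$.
\end{proof}

\subsection{Convergence of the density}
Let $\pi_\tau^N(u) = \eta_{\tau N^2}(\lfloor uN \rfloor)$ and $\pi_\tau^N(G) = \int G \pi_\tau^N \dd u$. We give the set of $[0,1]$-valued measurable functions the weak-$*$ topology, which is compact and metrisable.

\begin{Proposition}
\label{hydro}
Equation \eqref{pde} has a solution $\rho$. For each rational $\tau \geq 0$, $\pi_\tau^N \to \rho(\tau, \cdot)$ in probability as $N \to \infty$.
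\end{Proposition}

\begin{proof}
We work on $[0, \tau_0]$ for an arbitrary integer $\tau_0$. Test functions are smooth and compactly supported.

\underline{Compactness.}
Let $Q = P(\cdot \mid \Gamma)$ with $P(\Gamma) \geq N^{-1/2}$. For local $f$ put
\[
f^N(\tau, u) = E_Q \big[ \theta_{\lfloor uN \rfloor} f(\eta_{\tau N^2}) \big], \qquad
i^N(\tau, u) = N^2 \sum_{x_b = \lfloor uN \rfloor} I_b^{x_b - 2N}(\tau N^2) .
\]
By Proposition \ref{rough}, $i^N$ is bounded in $L^1_{\mathrm{loc}}([0,\tau_0] \times \mathbb{R})$, uniformly in $\Gamma$. By \eqref{parts}, $N f^N$ is then bounded in $L^2_{\mathrm{loc}}$ for each $f \in \cG$.

The Dynkin martingale of $\pi_\tau^N(G)$ has $P$-variance $O(1/N)$, so its increments have $Q$-mean $O(N^{-1/4})$. Hence
\begin{equation}
\label{continuity}
E_Q \big[ \pi_\tau^N(G) - \pi_{\tau'}^N(G) \big] = \int_{\tau'}^\tau \!\! \int G' \, N \sj^N + O(N^{-1/4}) .
\end{equation}
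The modulus of the right side is at most $C_G (|\tau - \tau'|^{1/2} + N^{-1/4})$. Taking for $\Gamma$ the event that the increment, or its negative, exceeds this bound, we conclude that
\begin{equation}
\label{holder}
P \Big( \big| \pi_\tau^N(G) - \pi_{\tau'}^N(G) \big| > C_G \big( |\tau - \tau'|^{1/2} + N^{-1/4} \big) \Big) \leq 2 N^{-1/2} .
\end{equation}

Consider a subsequential limit law of the family $(\pi_\tau^N)$ indexed by rational $\tau$, and a point $\tilde\rho$ of its support. By Lemma \ref{profile} it is enough to prove that $\tilde\rho$ solves \eqref{pde}. Along the subsequence, choose events $\Gamma$ with $P(\Gamma) \geq N^{-1/4}$ on which the family is within $o(1)$ of $\tilde\rho$. By \eqref{holder}, $\tilde\rho$ has a weakly continuous extension to $[0, \tau_0]$, and $\pi_\tau^N \to \tilde\rho(\tau, \cdot)$ in $Q$-probability for every $\tau$. The initial value of $\tilde\rho$ is that of \eqref{pde}.

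The space of local functions has countable dimension. Passing to a further subsequence, we may therefore assume that
\[
f^N \rightharpoonup \mu_{\tau,u}(f) \ \text{ for local } f, \qquad N f^N \rightharpoonup \hat f \ \text{ for } f \in \cG, \qquad i^N \rightharpoonup \mathfrak{i} .
\]
The first two limits are weak limits in $L^2_{\mathrm{loc}}$, and $\mathfrak{i}$ is a Radon measure. For almost every $(\tau,u)$, $\mu_{\tau,u}$ is a translation-invariant probability measure. The map $f \mapsto \hat f$ is linear and is unchanged by translations of $f$.

\underline{Local equilibrium.}
The measure $\mu_{\tau,u}$ annihilates $\cG$, so it is a canonical Gibbs measure. Translation-invariant canonical Gibbs measures are mixtures of the $\nu_\rho$, $\rho \in [0,1]$ (see \cite[Chapter 5]{Georgii}). Write $\overline{\phi}$ for the mean of $\phi(\rho)$ under the mixing measure, so that $\overline{\rho} = \tilde\rho$. We show that this measure is a point mass by an argument of compensated compactness type.

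For $1 \leq d < d' \leq N$,
\[
\eta(0) (\psi_d - \psi_{d'}) = \sum_{d \leq x < d'} \eta(0) \, \theta_x \sj^* ,
\]
and \eqref{parts} applies to each term, with $b = \{x, x+1\}$. So, for a test function $G(\tau,u)$,
\[
\Big| \iint G \, \big( \eta(0) \psi_d - \eta(0) \psi_{d'} \big)^N \Big| \leq C_G \, d'/N .
\]
Fix $d$ and average over $d' \in (d, \epsilon N]$. Up to $o(1)$, the average of $\psi_{\lfloor uN \rfloor + d'}$ is a bounded function of $u$ with Lipschitz constant $C/\epsilon$. Weak-$*$ convergence of $\pi^N_\tau$ is uniform against $G$ times such functions. Letting $N \to \infty$ thus gives
\[
\Big| \iint G \Big( \mu_{\tau,u}(\eta(0) \psi_d) - \frac{\tilde\rho(\tau,u)}{\epsilon} \int_u^{u + \epsilon} \mu_{\tau,u'}(\psi_0) \dd u' \Big) \Big| \leq C_G \, \epsilon .
\]
Let $\epsilon \to 0$ and then $d \to \infty$. We get $\overline{\rho \Psi} = \overline{\rho} \, \overline{\Psi}$ almost everywhere. Since $\Psi$ is strictly increasing, $\mu_{\tau,u} = \nu_{\tilde\rho(\tau,u)}$.

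\underline{The current.}
Let $f \in \cG$ and $v_\ell = (-\cL_\ell)^{-1} f_\ell$. Then $f_\ell = - \sum_b c_b \nabla_b v_\ell$, where the sum is over the $2\ell$ bonds of $\cL_\ell$. Also $\sum_b \nu_\rho(c_b (\nabla_b v_\ell)^2) = 4 \ell \, \nu_\rho(V_\ell f)$. Apply \eqref{parts} and the Cauchy--Schwarz inequality, and let $N \to \infty$. For $G \geq 0$ this gives
\[
\Big| \iint G \hat f \Big|^2 \leq C \iint G \dd \mathfrak{i} \ \iint G \, \nu_{\tilde\rho}(V_\ell f) ,
\]
with $C$ independent of $\ell$ and $f$. By Lebesgue differentiation, $\hat f^2 \leq C i_0 \, \nu_{\tilde\rho}(V_\ell f)$ almost everywhere, where $i_0$ is the density of the absolutely continuous part of $\mathfrak{i}$.

Thus $\hat f = 0$ where $\tilde\rho \in \{0,1\}$. Elsewhere \eqref{VY_bound} gives $\hat f^2 \leq C i_0 \| f \|_{\tilde\rho}^2$. As $\cG$ has countable dimension, one null set serves for all $f$.

For local $g$, Dynkin's formula for $N^{-2} \sum_x G(\tau, x/N) \theta_x g$ shows that $\widehat{\cL g} = 0$. Indeed, this function and its $\tau$-derivative are $O(1/N)$, and so is the $P$-variance of its martingale. Summation by parts gives $\widehat{\sj^*} = - \partial_u \Psi(\tilde\rho)$, so this derivative lies in $L^2_{\mathrm{loc}}$. By \eqref{fd} and the chain rule for the Lipschitz function $\Phi \circ \Psi^{-1}$,
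\[
\widehat{\sj} = - \frac{D(\tilde\rho)}{\Psi'(\tilde\rho)} \, \partial_u \Psi(\tilde\rho) = - \partial_u \Phi(\tilde\rho) .
\]
Passing to the limit in \eqref{continuity} shows that $\tilde\rho$ solves \eqref{pde}.
\end{proof}

\section{Limiting Distribution of the Leading Particles.}
We now combine the two previous sections. Let $N$ be an even integer nearest to $b_t$, and put
\[
\tau_* = t/N^2 = \log t + o(1), \qquad Y_i = \big( X_i(t) - a_t b_t \big)/N .
\]
Since $N/b_t \to 1$, it is enough to prove Theorem \ref{main} for the points $Y_i$.

Let $\omega(y) = \e^{2y}/(1 + \e^{2y})$. Call $\varphi \in C^2(\mathbb{R})$ admissible if
\[
\sup \varphi < 1, \qquad c \, \omega \leq \varphi, \qquad \varphi + |\varphi'| + |\varphi''| \leq C \omega
\]
for some $c, C > 0$. Fix such a $\varphi$; constants may now depend on it. For $s \leq t$ put
\[
h_s(x) = E \varphi \Big( \frac{x + \xi_{t-s} - a_t b_t}{N} \Big) ,
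\]
and define $\omega_s$ from $\omega$ in the same way. Then $(\partial_s + \cA) h_s = 0$, and $h_s$ is comparable to $\omega_s$. The function $\omega_s$ is increasing, and $\omega_s(x + N) \leq \e^2 \omega_s(x)$.

\begin{Lemma}
\label{walk}
For large $t$ we have $\omega_s(x) \leq C \sqrt{k}/w_{k,j}$ on the cell $(k,j)$. For fixed $k$, uniformly for $x/N$ in compact sets,
\[
N h_{kN^2}(x) = \e^{x/N - k/2} \int \varphi(y) \e^{-y} \dd y + o(1) \qquad \text{as } t \to \infty .
\]
\end{Lemma}

\begin{proof}
Write $s = \tau N^2$, $x = uN$ and $Y = (x + \xi_{t-s} - a_t b_t)/N$. Let $\tilde E$ refer to the walk that jumps by $\pm d$ at rate $p(d) \e^{\pm d/N}$. Exponential tilting and the definition of $a_t$ give
\[
h_s(x) = E[\e^Y] \, \tilde E [ \varphi(Y) \e^{-Y} ] = (1 + o(1)) \frac{\sqrt{2\pi \tau_*}}{N} \e^{u - \tau/2} \, \tilde E [ \varphi(Y) \e^{-Y} ] ,
\]
and likewise for $\omega_s$.

As $p(1) > 0$, the characteristic function of the tilted walk at time $v$ has modulus at most $\e^{-c v z^2}$ for $|z| \leq \pi$. Its point probabilities are therefore at most $C/\sqrt{v}$, and the local limit theorem holds uniformly in $N$. Since $\omega(y) \e^{-y} \leq \e^{-|y|}$, we get $\tilde E [\omega(Y) \e^{-Y}] \leq C (1 + \tau_* - \tau)^{-1/2}$. The first claim follows because $\tau_* \leq (1 + \tau)(1 + \tau_* - \tau)$.

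For bounded $\tau$ and $u$, the tilted mean of $Y$ is $O(\log \tau_*)$ and its variance is $(1 + o(1)) \tau_*$. The local limit theorem then gives the second claim.
\end{proof}

We remove the bulk of the gas by setting
\[
\tilde h_s(x) = \Theta \Big( \frac{x}{N} - \frac{s}{4N^2} \Big) h_s(x), \qquad F_s(\eta) = \prod_x \big( 1 - \tilde h_s(x) \big)^{\eta(x)} .
\]
For independent walks and without the cutoff, $F_s(\eta_s)$ would be a martingale. The next result shows that the total change in its mean after time $kN^2$ is small.

\begin{Proposition}
\label{prop_main}
For large $t$ and all integers $20 \leq k \leq \tau_*$,
\[
\big| E F_t(\eta_t) - E F_{kN^2}(\eta_{kN^2}) \big| \leq C \e^{-c k^{1/6}} .
\]
\end{Proposition}

\begin{proof}
It is enough to prove a bound of this form for the change of $E F_s(\eta_s)$ over each interval $(k-1)N^2 \leq s \leq kN^2 \wedge t$, where $20 < k \leq \lceil \tau_* \rceil$. All time integrals below are over this interval.

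Let $J' = \lfloor J/4 \rfloor$, and now extend the cells with $j = J'$ to contain all $x \geq J'N$. On these cells $\frac12 \leq \omega_s \leq 1 \leq 1/w_{k,J'}$. Thus, on every cell $(k,j)$ with $j \leq J'$,
\begin{equation}
\label{cell}
h_s + N [\tilde h_s]_1 + N^2 [\tilde h_s]_2 \leq C \omega_s(jN) \leq C \sqrt{k}/w_{k,j} .
\end{equation}
Apply Proposition \ref{sharp} with $(N, k, j)$ and also with $(N/2, 4k, 2j)$. For $1 \leq j \leq J'$ and $k \leq \lceil \tau_* \rceil$ this gives
\begin{equation}
\label{twice}
n_{k,j} + j^{-3} \cI_{k,j} \leq C w_{k,j} \big( 1 \wedge \e^{3k/2 - j} \big) .
\end{equation}

Put $j_k = \lfloor k/4 \rfloor - 1$, so that $k \leq 8 j_k$. Only sites and bonds in $[j_k N + r, \infty)$ enter the following computation. By Dynkin's formula and Lemma \ref{compare}, there are three terms to estimate.

\underline{The cutoff.}
The first term is at most $C \int \sum_x |(\partial_s + \cA) \tilde h_s(x)| \dd s$. The integrand is supported on cells with $|j - k/4| \leq 2$. There it is at most $C N^{-2} \sqrt{k}/w_{k,j}$. So this term is at most $C \sqrt{k} \, \e^{-k/4}$.

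\underline{The gradient part.}
By \eqref{cell} and Proposition \ref{sharp}, the error in \eqref{product} contributes at most
\[
C \sum_{j = j_k}^{J'} \frac{\sqrt{k}}{w_{k,j}} \Pi_{k,j} \leq C \sqrt{k} \sum_{j \geq j_k} \e^{-c j^{1/6}} .
\]

\underline{The non-gradient part.}
If $(s, x_b)$ is in the cell $(k,j)$, then $|\nabla_b F_s| \leq C F_s \, \omega_s(jN)/N$. By \eqref{nongradient} with $y = j_k N$, the contribution of $\cL - \cL^\circ$ is at most
\begin{equation}
\label{third}
C \Big( \cI_{k,j_k} \sum_{j = j_k}^{J'} \Xi_j \Big)^{1/2}, \qquad
\Xi_j = \frac{1}{N^2} \int \omega_s(jN)^2 \, E \Big[ F_s(\eta_s)^2 \sum_{x \geq jN} \kappa_x(\eta_s) \Big] \dd s .
\end{equation}
For the boundedly many $j \leq k/4 + 2$ we have $\Xi_j \leq C k \, \Pi_{k,j}/w_{k,j}^2 \leq C/N$.

For $j > k/4 + 2$ the cutoff equals $1$ on $[(j-1)N, \infty)$. Hence
\[
F_s(\eta_s) \leq \exp \big\{ - a \, \cN_s((j-1)N) \big\}, \qquad a = c \, \omega_s(jN) .
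\]
This is the weight that appears in Lemma \ref{pairs}, and the factor $1/a$ there cancels one power of $\omega_s(jN)$. Using \eqref{cell} and \eqref{twice},
\[
\Xi_j \leq \frac{C \sqrt{k}}{N w_{k,j}} \big( n_{k,j-1} \, \cI_{k,j-1} \big)^{1/2} \leq \frac{C}{N} \sqrt{k} \, j^{3/2} \big( 1 \wedge \e^{3k/2 - j} \big) .
\]
Therefore $\sum_j \Xi_j \leq C k^3/N$. On the other hand, Proposition \ref{rough} with $\ell = \lceil \sqrt{k} \rceil N$ gives $\cI_{k,j_k} \leq C \sqrt{k} N \e^{-c k^{1/6}}$. The powers of $N$ cancel, and \eqref{third} is at most $C \e^{-c k^{1/6}}$ for a smaller $c$.
\end{proof}

It remains to evaluate $F_s$ at the two ends of the time interval.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be admissible and write $c_\varphi = \int \varphi(y) \e^{-y} \dd y$.

\underline{Time $t$.}
Since $h_t(x) = \varphi((x - a_t b_t)/N)$,
\[
\Big| F_t(\eta_t) - \prod_i \big( 1 - \varphi(Y_i) \big) \Big| \leq \sum_{x \leq (\tau_*/4 + 1)N} h_t(x) \leq C N \e^{\tau_*/2 - 2a_t} \to 0 .
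\]

\underline{Time $kN^2$.}
Fix $k \geq 20$. By \eqref{cell} and \eqref{twice}, the sites $x \geq j_1 N$ contribute at most $C \sqrt{k} \, \e^{3k/2 - j_1}$ to the mean of $- \log F_{kN^2}(\eta_{kN^2})$. On the remaining sites we use Lemma \ref{walk} and Proposition \ref{hydro}. Letting $t \to \infty$ and then $j_1 \to \infty$, we find that
\[
- \log F_{kN^2}(\eta_{kN^2}) \to c_\varphi A_k \quad \text{in probability}, \qquad
A_k = \int \Theta \Big( u - \frac{k}{4} \Big) \e^{u - k/2} \varrho \Big( \frac{u}{\sqrt{k}} \Big) \dd u .
\]
By bounded convergence, $E F_{kN^2}(\eta_{kN^2}) \to \e^{-c_\varphi A_k}$.

Let $Z$ be a standard normal variable. By \eqref{amplitude}, $\varrho(v) \sim A \, P(Z > v)$ as $v \to \infty$. We also have
\[
\int \e^{u - k/2} P \big( Z > u/\sqrt{k} \big) \dd u = 1 ,
\]
and the region $u \leq k/4 + 1$ contributes at most $C \e^{-k/4}$ to this integral and to $A_k$. Hence $A_k \to A$. Letting $t \to \infty$ and then $k \to \infty$ in Proposition \ref{prop_main}, we obtain
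\begin{equation}
\label{laplace}
\lim_{t \to \infty} E \prod_i \big( 1 - \varphi(Y_i) \big) = \exp \Big\{ - A \int \varphi(y) \e^{-y} \dd y \Big\} .
\end{equation}

\underline{General test functions.}
Let $\varphi_0 \geq 0$ be a $C^2$ function with bounded derivatives that vanishes near $-\infty$ and has $\sup \varphi_0 < 1$. For $\epsilon \in (0,1)$ define $\varphi$ by $1 - \varphi = (1 - \varphi_0)(1 - \epsilon \omega)$. Both $\varphi$ and $\epsilon \omega$ are admissible, and
\[
0 \leq \prod_i \big( 1 - \varphi_0(Y_i) \big) - \prod_i \big( 1 - \varphi(Y_i) \big) \leq 1 - \prod_i \big( 1 - \epsilon \omega(Y_i) \big) .
\]
Letting $t \to \infty$ and then $\epsilon \to 0$ shows that \eqref{laplace} holds for $\varphi_0$. Compactly supported $\varphi_0$ give convergence of the Laplace functionals, and hence the Poisson limit.

Finally, let $\varphi_0$ and $\varphi_1$ be two such functions with $\varphi_0 \leq \mathbf{1}_{(y, \infty)}$ and $\varphi_1 \geq (1 - \delta) \mathbf{1}_{(y, \infty)}$. Then
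\[
E \prod_i \big( 1 - \varphi_1(Y_i) \big) - \delta \leq P(Y_1 \leq y) \leq E \prod_i \big( 1 - \varphi_0(Y_i) \big) .
\]
We may take $\delta$ arbitrarily small, and both $c_{\varphi_0}$ and $c_{\varphi_1}$ arbitrarily close to $\e^{-y}$. This proves \eqref{main_eq}.
\end{proof}

\end{document}
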